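\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title[Smoothness of the generic slice]{A short proof that the generic slice of the moduli space of line arrangements is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher and Gallardo showed that the line arrangements meeting a given line in a fixed generic set of points have smooth closure, with normal crossings boundary, in the moduli space of weighted stable arrangements. We give a short proof, which uses no wall crossing, no stable surfaces and no deformation theory, and which applies to hyperplanes in any dimension. We also recover the morphism to a moduli space of weighted rational curves and the description as a normalized Chow quotient.
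\end{abstract}
\maketitle

\section{Introduction}

Weighted arrangements of $n+1$ lines in $\PP^2$ have a projective moduli space $\Mb_\beta(\PP^2,n+1)$, due to Hacking--Keel--Tevelev \cite{HKT} in weight one and to Alexeev \cite{Ale08,Ale15} in general. It can be reducible and singular. Ascher and Gallardo \cite{AG} found a well behaved subvariety of it. Give one line the weight $1$ and the others the weights $w=(w_1,\dots,w_n)$. The arrangements which cut out a given configuration $q\in M_{0,n}$ on the first line form a family of dimension $n-3$, whose closure is the \emph{slice} $R_w(q)$. The purpose of this note is to reprove their main theorem \cite[Theorem 1.1]{AG}.

\begin{theorem}[see Section \ref{sec:conseq}]\label{thm:main}
Let $0<w_i\le 1$ be rational numbers with $\sum w_i>2$, and let $q$ lie in a suitable dense open subset of $M_{0,n}$. Then $R_w(q)$ is smooth with simple normal crossings boundary, and it is obtained from $\PP^{n-3}$ by blowing up smooth centers. There are birational morphisms
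\[
R_w(q)\longrightarrow \Mb_{0,w'}\longrightarrow \PP^{n-3},
\qquad w'=\Big(1,\frac{w_2}{2-w_1},\dots,\frac{w_n}{2-w_1}\Big).
\]
In particular, if $w_1=1$, the middle term is the Hassett space $\Mb_{0,w}$.
\end{theorem}

The morphism to $\Mb_{0,w}$ is constructed in \cite[\S5]{AG} under the same hypothesis $w_1=1$. This hypothesis is not repeated in the statement of \cite[Theorem 1.1]{AG}, but it cannot be omitted (Remark \ref{rem:weights}). Theorem \ref{thm:main} follows from a result about hyperplanes in $\PP^d$.

\begin{theorem}[see Proposition \ref{prop:smooth} and Theorem \ref{thm:iso}]\label{thm:general}
For every $d\ge1$, the generic slice of $\Mb_{(1,w)}(\PP^d,n+1)$ is isomorphic to a wonderful compactification of a subspace complement in $\PP^{n-d-1}$. It is smooth with simple normal crossings boundary.
\end{theorem}

In Section \ref{sec:chow}, which is not needed for these results, we also obtain the description of $R_{1^n}(q)$ as a normalized Chow quotient \cite[Theorem 1.4]{AG}.

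\subsection*{Method of proof}
The wonderful compactification $W$ is the one considered in \cite{AG}. The proof given there crosses the walls of the weight domain one at a time. It builds a family of stable surfaces over $W$, obtains a morphism $W\to R_w(q)$, and proves by a deformation argument that $R_w(q)$ is normal.

We construct the morphism in the opposite direction, so that Zariski's main theorem applies at once. The moduli space maps with finite fibers to a product of GIT quotients (Lemma \ref{lem:git}). On the slice, limits in these quotients are found by a translation and a dilation (Lemma \ref{lem:limit}). This gives a finite birational morphism $R_w(q)\to W$. The smoothness of $W$ comes from the fact that distinct multiple points impose independent conditions when $q$ is generic, which we prove by differentiating and interpolating (Proposition \ref{prop:transverse}).

Several ingredients have earlier sources. The morphisms to GIT quotients go back to Kapranov \cite{Kap}. They are used to describe Hassett spaces in \cite{BH}, and the Chow quotient of point configurations in \cite{HHH}. The rescaling of limits and the local product structure of $W$ are familiar from \cite{FM,DP}. The subspaces defining $W$ belong to the discriminantal arrangement of Manin and Schechtman \cite{MS}, and the statement of Proposition \ref{prop:transverse} is essentially known from the work of Whiteley \cite{Whi} and Athanasiadis \cite{Ath}. We give a direct proof of it, and we use no result of \cite{AG}.

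\section{The moduli space and its GIT quotients}

We work over $\C$. Put $[n]=\{1,\dots,n\}$, and write $\gamma(K)=\sum_{i\in K}\gamma_i$ for a vector $\gamma$. An \emph{arrangement} is a tuple $(l_0,\dots,l_n)$ of hyperplanes in $\PP^d$. It is \emph{$\gamma$-lc} if, for $1\le k\le d$, the hyperplanes containing any linear subspace of codimension $k$ have total weight at most $k$.

Fix rational weights $0<\beta_i\le1$ with $\sum_{i=0}^n\beta_i>d+1$, and let
\[
\Delta_\beta=\Big\{\alpha\in\mathbb R^{n+1} \ \Big|\ 0\le\alpha_i\le\beta_i,\ \sum\alpha_i=d+1\Big\}.
\]
A rational interior point $\alpha$ of $\Delta_\beta$ is \emph{typical} if $\alpha(K)\notin\mathbb Z$ for all nonempty proper subsets $K$. Typical points are dense, and the hyperplanes $\alpha(K)\in\mathbb Z$ divide them into finitely many chambers. For typical $\alpha$, the conditions $\alpha$-lc, GIT semistable and GIT stable coincide. The $\alpha$-lc arrangements then form a principal $\PGL_{d+1}$-bundle over a projective variety $Q_\alpha$, which depends only on the chamber \cite[Chapter 11]{Dol}.

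We recall the construction of $\Mb_\beta=\Mb_\beta(\PP^d,n+1)$ from \cite[\S\S2, 3, 5, 7]{Ale08}. The torus $T=(\C^*)^{n+1}/\C^*$ acts on $\Gr=\Gr(d+1,n+1)$, and the moment polytope $P_p$ of a point $p$ is cut out by inequalities $\alpha(K)\le k$ with $k\in\mathbb Z$. For typical $\alpha$, the open set $\Gr_\alpha=\{p\mid\alpha\in P_p\}$ is a principal $T$-bundle over $Q_\alpha$; this is the Gelfand--MacPherson correspondence.

The weighted Grassmannian $\Gr_\beta$ is a polarized projective $T$-variety. It shares with $\Gr$ the open set of those $p$ for which $P_p$ meets the interior of $\Delta_\beta$, and in $\Gr_\beta$ such a point has polytope $P_p\cap\Delta_\beta$ \cite[Theorem 5.3]{Ale08}. The projective scheme $\Mb_\beta$ is the fine moduli space of \emph{stable toric varieties} $Y\to\Gr_\beta$ of type $\Delta_\beta$. Here the map is finite and equivariant, $Y$ is a seminormal union of normal toric varieties for $T$, the polytopes of the components tile $\Delta_\beta$, and the orbits correspond to the faces of the tiling. The $\beta$-lc arrangements form an open subset $M_\beta\subset\Mb_\beta$, an arrangement being represented by the closure of its $T$-orbit. For $d=1$ one obtains Hassett's space $\Mb_{0,\beta}$ \cite{Has}; see \cite{Ale08} or \cite[\S2]{GS}.

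The following formal consequence of the construction is all that we need.

\begin{lemma}\label{lem:git}
For each chamber of typical points $\alpha$ there is a morphism $\rho_\alpha:\Mb_\beta\to Q_\alpha$ sending a $\beta$-lc arrangement to its own class. The product of these finitely many morphisms has finite fibers.
\end{lemma}

\begin{proof}
A typical $\alpha$ lies in exactly one tile of $Y$, and in no smaller face. So the preimage of $\Gr_\alpha$ in $Y$ is a single free orbit. In the universal family, which is flat, this preimage is therefore a principal $T$-bundle over $\Mb_\beta$. Its invariant morphism to $Q_\alpha$ descends to $\rho_\alpha$.

Every tile contains a typical point. Hence the points $\rho_\alpha(Y)$ determine the image $Y'\subset\Gr_\beta$ of $Y$, and $Y$ has the same normalization $N$ as $Y'$. Being seminormal, $Y$ is determined by the set of pairs of points of $N$ that it identifies. This set is a union of $T$-orbits in $N\times_{Y'}N$, and there are only finitely many such orbits.
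\end{proof}

\section{Definition of $R_w(q)$}

From now on $\beta=(1,w_1,\dots,w_n)$, so that $w([n])>d$. Let $E=\PP^d\setminus l_0\cong\C^d$. Fix linear forms $a_1,\dots,a_n\in E^*$, any $d$ of which are independent. They define a configuration $q$ of hyperplanes in $l_0=\PP(E)$.

\begin{definition}
Let $R^\circ\subset M_\beta$ be the locus of arrangements for which $(l_i\cap l_0)_{i\in[n]}$ is projectively equivalent to $q$. The \emph{slice} $R=R_w(q)$ is its closure in $\Mb_\beta$, and the \emph{boundary} is $R\setminus R^\circ$.
\end{definition}

For $d=2$ this is the space of \cite[\S3]{AG}. For $d=1$ there is only one $q$, and $R=\Mb_{0,\beta}$.

For $I\subset[n]$ with $|I|>d$, embed $E$ in $\C^I$ by $x\mapsto(a_i(x))_{i\in I}$, and put
\[
V_I=\C^I/E,\qquad V=V_{[n]}.
\]
Given $s\in\C^J$ with $J\supset I$, we write $\bar s_I$ for its image in $V_I$. Thus $\bar s_I=0$ exactly when the affine hyperplanes $\{a_i(x)=s_i\}$, $i\in I$, have a common point. We then call $I$ \emph{concurrent}. Let $A_J(s)$ be the arrangement
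\[
l_i=\{a_i(x)=s_i\}\quad(i\in J),\qquad l_i=l_0\quad(i\notin J),
\]
and let $A(s)=A_{[n]}(s)$. The group $\Gamma$ of translations and dilations of $E$ acts by $s_i\mapsto cs_i+a_i(\xi)$. So if $\bar s_J\neq0$, the $\Gamma$-orbit of $A_J(s)$ depends only on $y=[\bar s_J]\in\PP(V_J)$, and we also write $A_J(y)$.

\begin{lemma}\label{lem:normalform}
The tuples $(l_i)_{i\in I\cup\{0\}}$ that are projectively equivalent to $\big(l_0,\{a_i(x)=s_i\}_{i\in I}\big)$ for some $s$ with $\bar s_I\ne0$ form a locally closed subvariety $C_I$. The rule $(l_i)\mapsto[\bar s_I]$ is a $\PGL_{d+1}$-invariant morphism $C_I\to\PP(V_I)$.
\end{lemma}

\begin{proof}
Since $|I|>d$, the stabilizer of $\big(l_0,(l_i\cap l_0)_{i\in I}\big)$ fixes $l_0$ pointwise, so it equals $\Gamma$. Recording these data maps $C_I$ equivariantly onto the orbit $\PGL_{d+1}/\Gamma$, with fiber $\C^I\setminus E$. Hence $C_I=\PGL_{d+1}\times^\Gamma(\C^I\setminus E)$, and the $\Gamma$-invariant projection $\C^I\setminus E\to\PP(V_I)$ induces the morphism.
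\end{proof}

\begin{lemma}\label{lem:lc}
Suppose that $0<\gamma_i\le1$ and $\gamma_0+\gamma([n]\setminus J)\le1$. Then $A_J(s)$ is $\gamma$-lc if and only if no $K\subset J$ with $\gamma(K)>d$ is concurrent.
\end{lemma}

\begin{proof}
Let $F$ be a linear subspace of codimension $k\le d$, and recall that any $d$ of the $a_i$ are independent. If $F\subset l_0$, then at most $k-1$ of the $l_i$ with $i\in J$ contain $F$, and the remaining hyperplanes weigh at most $1$. If $F\not\subset l_0$ and $k<d$, then at most $k$ hyperplanes contain $F$. So only the points of $E$ impose a condition.
\end{proof}

Call $I\subset[n]$ \emph{heavy} if $w(I)>d$. The set $[n]$ is heavy, and heavy sets have more than $d$ elements. The two lemmas identify $R^\circ$ with the complement in $\PP(V)=\PP^{n-d-1}$ of the linear subspaces
\[
H(I)=\{[\bar s]\mid \bar s_I=0\},\qquad I\subsetneq[n]\text{ heavy}.
\]

\section{The wonderful compactification}

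\begin{definition}
Let $W$ be the closure of $R^\circ$ in $\prod_{I\text{ heavy}}\PP(V_I)$, with boundary $W\setminus R^\circ$. For $y\in W$ we write $y_I$ for its component in $\PP(V_I)$.
\end{definition}

The next statement is the only source of the genericity hypothesis on $q$.

\begin{proposition}\label{prop:transverse}
The following holds for all $a=(a_i)$ in a dense open subset of $(E^*)^n$. Let $s\in\C^n$, let $x_1,\dots,x_k\in E$ be distinct, and let $J_1,\dots,J_k\subset[n]$ be sets of more than $d$ elements such that
\begin{equation}\label{eq:inc}
a_i(x_\nu)=s_i\qquad\text{for all $\nu$ and all }i\in J_\nu .
\end{equation}
Then $V\to\bigoplus_\nu V_{J_\nu}$ is surjective.
\end{proposition}

\begin{proof}
The sets $J_\nu$ are distinct, because $J_\nu$ determines $x_\nu$. So there are finitely many collections $(J_\nu)$, and we may fix one. Let $X$ be the scheme of all $(a,s,x_1,\dots,x_k)$ satisfying \eqref{eq:inc}. By generic smoothness, in the form \cite[Proposition III.10.6]{Har}, the points of $X$ whose Zariski tangent space does not surject onto $(E^*)^n$ lie over a proper closed subset of $(E^*)^n$. Take $a$ outside this subset.

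We must show that the subspace
\[
L=\Big\{\big(u_i-a_i(\xi_\nu)\big)_{\nu,\,i\in J_\nu}\ \Big|\ u\in\C^n,\ \xi_1,\dots,\xi_k\in E\Big\}
\]
is all of $\bigoplus_\nu\C^{J_\nu}$. Any $b\in(E^*)^n$ lifts to a tangent vector $(b,u,\xi)$ of $X$, and differentiating \eqref{eq:inc} gives $b_i(x_\nu)=u_i-a_i(\xi_\nu)$. Hence $(b_i(x_\nu))\in L$ for every $b$.

Let a polynomial $h$ on $E$ act on the summand $\C^{J_\nu}$ by the scalar $h(x_\nu)$. If $h$ is a linear form, then
\[
h(x_\nu)\big(u_i-a_i(\xi_\nu)\big)=(u_ih)(x_\nu)-a_i\big(h(x_\nu)\xi_\nu\big).
\]
Both terms on the right define elements of $L$, the first by taking $b_i=u_ih$. So $L$ is stable under linear forms, and therefore under all polynomials. Choose $h$ equal to $1$ at $x_\nu$ and to $0$ at the other points. Applying it to the vectors $(u_i)\in L$ gives $\C^{J_\nu}\subset L$.
\end{proof}

We call $q$ \emph{generic} if it comes from such an $a$, and we assume this from now on. It holds on a dense open set of configurations, independent of $w$.

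\begin{remark}
Genericity is needed, as an example of Crapo \cite{Cra} shows. The six lines joining four general points of $\C^2$ have four triple points. For the corresponding $q$, four planes $H(I)\subset\PP^3$ pass through one point.
\end{remark}

\begin{proposition}\label{prop:smooth}
The variety $W$ is smooth with simple normal crossings boundary.
\end{proposition}

\begin{proof}
For heavy $J$, let $W_J\subset\prod_{I\subset J\text{ heavy}}\PP(V_I)$ be the analogous variety for the hyperplanes indexed by $J$. Proposition \ref{prop:transverse} holds for them as well, so by induction on $n$ we may assume the claim for $W_J$ when $J\ne[n]$.

Let $V_J^\circ\subset V_J$ be the set of vectors with nonzero image in $V_I$ for all heavy $I\subset J$. Its closure $\widetilde W_J$ in $V_J\times W_J$ is the total space of the pullback of $\mathcal O_{\PP(V_J)}(-1)$ to $W_J$. The complement of $V_J^\circ$ in $\widetilde W_J$ is the union of the zero section and the preimage of the boundary of $W_J$. So $\widetilde W_J$ is also smooth with simple normal crossings boundary.

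Fix $[\bar s]\in\PP(V)$, and let $J_1,\dots,J_k\subsetneq[n]$ be the maximal heavy sets that are concurrent in $A(s)$. Their common points are distinct, and each concurrent heavy set lies in exactly one $J_\nu$. The map $V\to\bigoplus V_{J_\nu}$ is surjective by Proposition \ref{prop:transverse}, and it kills $\bar s$. It therefore remains surjective on an affine hyperplane through $\bar s$ that misses the origin. This gives an affine chart of $\PP(V)$ of the form $\prod_\nu V_{J_\nu}\times\C^e$.

If a heavy set $I$ lies in $J_\nu$, the projection to $\PP(V_I)$ factors through $V_{J_\nu}$. Otherwise $[\bar s]\notin H(I)$, and the projection is regular at $[\bar s]$. Hence, over a neighborhood of $[\bar s]$, the variety $W$ and its boundary agree with $\prod_\nu\widetilde W_{J_\nu}\times\C^e$ and its boundary.
\end{proof}

\section{$R_w(q)$ is the wonderful compactification}

\subsection{Limits of one-parameter families}
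An \emph{arc} is a vector $s(t)\in\C((t))^n$ with $\bar s_I(t)\neq0$ for all heavy $I$. It defines a $\C((t))$-point of $R^\circ$. Every point of a compactification of $R^\circ$ is the limit of an arc. Let $v(I)\in\mathbb Z$ be the order in $t$ of $\bar s_I(t)$. The limit $y\in W$ of the arc is given by the leading coefficients of the $\bar s_I(t)$.

\begin{lemma}\label{lem:limit}
Let $s(t)$ be an arc with limits $y\in W$ and $z\in R$.
\begin{enumerate}
\item For each heavy $I$ there are $J\supset I$ and $g(t)\in\Gamma\big(\C((t))\big)$ such that $g(t)A(s(t))$ tends to $A_J(y_J)$. A heavy set $K\subset J$ is concurrent in $A_J(y_J)$ if and only if $v(K)>v(I)$.
\item For each typical $\alpha$ there is a set $J\subset[n]$ with $\alpha(J)>d$ such that $A_J(y_J)$ is $\alpha$-lc and represents $\rho_\alpha(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate so that $(s_i(t))_{i\in I}$ lies in a fixed complement of $E$ in $\C^I$, and then dilate by $t^{-v(I)}$. This preserves $y$ and shifts all the orders by the same constant. Now $v(I)=0$, and $s_i(t)$ has no pole for $i\in I$. Let $J$ be the set of all $i$ for which $s_i(t)$ has no pole. The hyperplanes with $i\notin J$ tend to $l_0$, so the limit is $A_J(s(0))$. We have $\bar s_J(0)\ne0$ because $\bar s_I(0)\neq0$, and thus $[\bar s_J(0)]=y_J$. Finally, $\bar s_K(0)=0$ if and only if $v(K)>0$.

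(2) The sets $I\subset[n]$ with $\alpha(I)>d$ are heavy, and $[n]$ is one of them because $\alpha_0<1$. Choose one with $v(I)$ maximal, and apply (1). Then $\alpha(J)>d$, so the hyperplanes equal to $l_0$ weigh $d+1-\alpha(J)<1$. By maximality, no $K\subset J$ with $\alpha(K)>d$ is concurrent. So $A_J(y_J)$ is $\alpha$-lc by Lemma \ref{lem:lc}. Its class is the limit of the arc in $Q_\alpha$, which is $\rho_\alpha(z)$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
The identity of $R^\circ$ extends to an isomorphism $f:R\to W$.
\end{theorem}

\begin{proof}
We first show that $f$ is a morphism. Fix a heavy set $I$. For small $\epsilon>0$, the point with coordinates
\[
\alpha_0=1-\epsilon,\qquad \alpha_i=\frac{(d+\epsilon)w_i}{w(I)}\quad(i\in I),\qquad \alpha_i=0\quad(i\in[n]\setminus I)
\]
lies in $\Delta_\beta$. It satisfies $\alpha(I)>d$, and $\alpha([n]\setminus\{i\})<d$ for all $i\in I$. Replace it by a nearby typical point satisfying the same inequalities. Then $\alpha(J)>d$ implies $J\supset I$.

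By Lemma \ref{lem:limit}(2), every point of $\rho_\alpha(R)$ is represented by an $\alpha$-lc arrangement $A_J(y_J)$ with $J\supset I$. The set $I$ is not concurrent in it, since $\alpha(I)>d$. So the hyperplanes indexed by $I\cup\{0\}$ give a point of $C_I$. Let $\widetilde R\to R$ be the pullback by $\rho_\alpha$ of the principal bundle of $\alpha$-lc arrangements. As $\widetilde R$ is reduced, we obtain a morphism $\widetilde R\to C_I$. The composite $\widetilde R\to C_I\to\PP(V_I)$ is invariant by Lemma \ref{lem:normalform}, so it descends to a morphism $R\to\PP(V_I)$ that extends the projection on $R^\circ$. Letting $I$ vary gives $f$.

Now let $y\in W$ and $z\in f^{-1}(y)$. An arc tending to $z$ in $R$ tends to $y$ in $W$. By Lemma \ref{lem:limit}(2), each $\rho_\alpha(z)$ is the class of one of the finitely many arrangements $A_J(y_J)$. So $f^{-1}(y)$ is finite by Lemma \ref{lem:git}. Thus $f$ is a finite birational morphism onto the smooth variety $W$, and it is an isomorphism by Zariski's main theorem.
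\end{proof}

Together with Proposition \ref{prop:smooth}, this proves Theorem \ref{thm:general}.

\subsection{Consequences}\label{sec:conseq}
A finite set of linear subspaces of $\PP(V)$ is a \emph{building set} if, for every nonempty intersection $S$ of members, the minimal members containing $S$ meet transversally and have intersection $S$. Suppose that $G_1,\dots,G_m$ is a list of subspaces, no $G_j$ contained in an earlier one, whose initial segments are all building sets. By \cite[Theorem 1.3]{Li}, the closure of their complement in $\prod_j\mathrm{Bl}_{G_j}\PP(V)$ is obtained by blowing up their strict transforms in this order, and all the centers are smooth.

\begin{corollary}\label{cor:blowup}
List the heavy sets $I\subsetneq[n]$ so that each comes after those containing it. Then $R$ is obtained from $\PP^{n-d-1}$ by blowing up the strict transforms of the $H(I)$ in this order, and all the centers are smooth.
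\end{corollary}

\begin{proof}
The blow up of $\PP(V)$ along $H(I)$ is the closure of the graph of the projection to $\PP(V_I)$. So it suffices to check that an initial segment $\mathcal F$ of the list gives a building set. Let $S$ be a nonempty intersection of subspaces $H(I)$ with $I\in\mathcal F$, and let $[\bar s]$ be a general point of $S$. Let $J_\nu$ be the maximal concurrent sets of $A(s)$ that belong to $\mathcal F$. For $I\in\mathcal F$, we have $H(I)\supset S$ if and only if $\bar s_I=0$, that is, if and only if $I$ lies in some $J_\nu$. So the $H(J_\nu)$ are the minimal members containing $S$, and their intersection is $S$. They are transversal by Proposition \ref{prop:transverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d=2$. By Theorem \ref{thm:general} and Corollary \ref{cor:blowup}, it remains to construct the two morphisms. Let $E'=\ker a_1\cong\C$. The forms $a_2,\dots,a_n$ are nonzero on $E'$. With the weights $w'_2,\dots,w'_n$, they define the data of the case $d=1$, whose wonderful compactification $W'$ is $\Mb_{0,w'}$ by Theorem \ref{thm:iso}.

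For $K\subset\{2,\dots,n\}$, translating so that $s_1=0$ identifies $V_{K\cup\{1\}}$ with $\C^K/E'$, compatibly with the projections. Moreover, $w(K\cup\{1\})>2$ if and only if $w'(K)>1$. So $W'$ is the image of $W$ in the product of the factors $\PP(V_I)$ with $1\in I$. The projections
\[
R_w(q)=W\longrightarrow W'=\Mb_{0,w'}\longrightarrow\PP(V)=\PP^{n-3}
\]
are isomorphisms over $R^\circ$, hence birational.
\end{proof}

The subspace $H(I)$ is spanned by the points $q_j=H([n]\setminus\{j\})$ with $j\notin I$. For $w=(1,\dots,1)$ and $n\ge5$, list first the sets containing $1$ in Corollary \ref{cor:blowup}. These blow ups give Kapranov's construction of $\Mb_{0,n}$ from the points $q_2,\dots,q_n$. The remaining centers are $q_1$, then the lines joining $q_1$ to the other points, and so on. This is the factorization of \cite[Corollary 1.2]{AG}.

\begin{remark}\label{rem:weights}
One cannot replace $w'$ by $w$ for arbitrary weights. Let $n=5$ and $2/5<w_i<1/2$; such weights are admissible in the sense of \cite{AG}. The only heavy set is $[5]$, so $R_w(q)=\PP^2$. No three points may collide for these weights, so $\Mb_{0,w}\cong\Mb_{0,5}$ \cite[\S4]{Has}. This surface has Picard number $5$, and it receives no birational morphism from $\PP^2$.
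\end{remark}

\section{$R_{1^n}(q)$ as a Chow quotient}\label{sec:chow}

Let $w=(1,\dots,1)$. The hyperplanes containing $l_i\cap l_0$ form a pencil with coordinate $s_i$, in which $l_0$ is the point $\infty$. So the arrangements $A_J(s)$ are the points of a product of pencils $(\PP^1)^n$. For heavy $J$ and $y\in\PP(V_J)$, let $Z_J(y)$ be the closure of the $\Gamma$-orbit $A_J(y)$. It is the closure of a $(d+1)$-dimensional linear subspace of $\C^J\times\{\infty\}^{[n]\setminus J}$, and it determines $J$ and $y$. The \emph{Chow quotient} $\mathrm{Ch}$ is the closure, in the Chow variety, of the cycles $Z_{[n]}(y)$ for general $y$.

\begin{theorem}
For generic $q$, the slice $R_{1^n}(q)$ is the normalization of $\mathrm{Ch}$.
\end{theorem}

\begin{proof}
As in \cite{Kap} and \cite[\S6]{AG}, we compare homology classes. For $B\subset[n]$ with $|B|=d+1$, let $\deg_B$ be the degree of a $(d+1)$-cycle over $(\PP^1)^B$. Each $(d+1)$-dimensional subvariety has $\deg_B>0$ for some $B$. If $B\subset J$ is not concurrent in $A_J(y)$, then $\deg_BZ_J(y)=1$. Hence every $Z\in\mathrm{Ch}$ has $\deg_BZ=1$ for all $B$.

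Let $\mathcal G\subset W\times\mathrm{Ch}$ be the closure of the graph of $y\mapsto Z_{[n]}(y)$, and write $(y,Z)\in\mathcal G$ as the limit of an arc. The support of $Z$ is $\Gamma$-invariant. So for each heavy $I$, Lemma \ref{lem:limit}(1) gives a component $Z_J(y_J)$ of $Z$ such that $J\supset I$ and $y_J$ projects to $y_I$. In particular, $Z$ determines $y$ up to finitely many choices.

Taking $I=B$ shows that each degree $\deg_BZ=1$ is already attained by a component of the form $Z_J(y_J)$. So $Z$ is reduced and has no components of any other form. Thus $y$ determines $Z$ up to finitely many choices. Both projections of $\mathcal G$ are therefore finite, and both are birational. Since $W$ is smooth, $\mathcal G\cong W\cong R_{1^n}(q)$, and this is the normalization of $\mathrm{Ch}$.
\end{proof}

\begin{thebibliography}{HHH}
\bibitem[Ale08]{Ale08} V.~Alexeev, \emph{Weighted grassmannians and stable hyperplane arrangements}, arXiv:0806.0881.
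\bibitem[Ale15]{Ale15} V.~Alexeev, \emph{Moduli of weighted hyperplane arrangements}, Birkh\"auser, 2015.
\bibitem[AG]{AG} K.~Ascher and P.~Gallardo, \emph{A generic slice of the moduli space of line arrangements}, Algebra Number Theory \textbf{12} (2018), no.~4; arXiv:1602.08958.
\bibitem[Ath]{Ath} C.~A.~Athanasiadis, \emph{The largest intersection lattice of a discriminantal arrangement}, Beitr\"age Algebra Geom. \textbf{40} (1999).
\bibitem[BH]{BH} M.~Blume and L.~Hille, \emph{Quivers and moduli spaces of pointed curves of genus zero}, arXiv:1512.07785.
\bibitem[Cra]{Cra} H.~Crapo, \emph{The combinatorial theory of structures}, in Matroid theory (Szeged, 1982), North-Holland, 1985.
\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. \textbf{1} (1995).
\bibitem[Dol]{Dol} I.~Dolgachev, \emph{Lectures on invariant theory}, Cambridge University Press, 2003.
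\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994).
\bibitem[GS]{GS} P.~Gallardo and L.~Schaffler, \emph{An explicit wall crossing for the moduli space of hyperplane arrangements}, arXiv:2405.09051.
\bibitem[HKT]{HKT} P.~Hacking, S.~Keel and J.~Tevelev, \emph{Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. \textbf{15} (2006).
\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[HHH]{HHH} M.~Hasani, S.~M.~H.~Hedayatzadeh and L.~Hille, \emph{Inverse limit and Chow quotient of point configurations in projective spaces are not isomorphic}, arXiv:2612.42368.
\bibitem[Has]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).
\bibitem[Kap]{Kap} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. \textbf{16} (1993).
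\bibitem[Li]{Li} L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009).
\bibitem[MS]{MS} Yu.~I.~Manin and V.~V.~Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17} (1989).
\bibitem[Whi]{Whi} W.~Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. \textbf{4} (1989).
\end{thebibliography}

\end{document}
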